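\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\proc}[1]{\medbreak\noindent\textit{#1}}
\newcommand{\ep}{\hfill$\square$\medbreak}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Topological minimal self-joinings and ordered K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ordered $K^0$-group of a Cantor minimal system determines its rational eigenvalues, and hence a factor which is an odometer or a finite orbit. We prove that every strong orbit equivalence class contains a subshift whose self-joinings of orders two and three are only those which this factor imposes. The subshift has no other proper factors, and it commutes only with its own powers. Consequently, the dimension groups of doubly minimal systems, as well as those of prime Cantor minimal systems, are exactly the noncyclic simple dimension groups with indivisible order unit. Every Cantor minimal system is orbit equivalent to a subshift with three-fold topological minimal self-joinings, and every metrizable Choquet simplex is the set of invariant measures of such a subshift. Starting from any Cantor minimal system of entropy zero, the construction preserves at the same time the $K^0$-group and the isomorphism type of every invariant measure.
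\end{abstract}

\section{Introduction.}

Topological minimal self-joinings were introduced by del Junco \cite{dJ}. In the form studied by King \cite{K}, the property of order $r$ says that any $r$ points lying on different orbits have a dense orbit in the $r$-fold product. Systems with the property of order two are called doubly minimal. They have no nontrivial proper factors and they are conjugate to subshifts of entropy zero (cf.\ \cite{W}, \cite{HY}). King constructed the first example, and he showed that order four is impossible. His results do not decide whether order three occurs, and we know of no published example. (For other acting groups, see the recent paper \cite{BDP}.) Weiss \cite{W} proved that every aperiodic ergodic system of entropy zero has a uniquely ergodic doubly minimal model.
\medbreak

A Cantor minimal system also carries an ordered $K^0$-group, which classifies it up to strong orbit equivalence \cite{GPS}. Much work has gone into finding out what this group does and does not say about the dynamics. It puts no restriction on the entropy \cite{BH}, \cite{S}. Apart from the rational eigenvalues, it puts no restriction on the isomorphism type of one chosen ergodic measure \cite{O}. It does restrict the continuous eigenvalues \cite{CDP}, \cite{GHH}, but the irrational ones can always be removed within the class \cite{O}, \cite{DFM}. These results leave open whether the $K^0$-group can force the presence of factors or self-joinings that do not come from eigenvalues. One might expect it to do so when it has infinite rank or many states, since every system in the class then has many invariant measures or needs an unbounded number of towers.
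\medbreak

In this paper we show that it never does. We determine which dimension groups, which orbit equivalence classes, and which families of invariant measures belong to systems with topological minimal self-joinings. The answer is the same for orders two and three, so by King's theorem we reach the largest possible order. The closest earlier results are the theorems of Weiss and Ormes just mentioned. Each of them treats a single ergodic measure; the first gives no control of the $K^0$-group, and the second gives no control of the self-joinings.

\section{Main results}

The terminology is explained in Section \ref{sec:def}. We write $\pi\colon X\to Z$ for the rational factor of a Cantor minimal system.

\begin{theorem}\label{th:main}
Let $(X,T)$ be a Cantor minimal system of entropy zero. There exists a minimal homeomorphism $S$ of $X$ such that:
\begin{enumerate}[(i)]
\item The identity map is a strong orbit equivalence between $(X,T)$ and $(X,S)$.
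\item There is a Borel$^*$ isomorphism between $(X,T)$ and $(X,S)$ which preserves every invariant measure.
\item $(X,S)$ is expansive and has three-fold minimal self-joinings over its rational factor. If this factor is trivial, then $S$ is topologically mixing.
\end{enumerate}
If $(X,T)$ is an almost one-to-one extension of an infinite odometer, then $(X,S)$ can be chosen to be a Toeplitz flow.
\end{theorem}

\begin{theorem}\label{th:factors}
Every strong orbit equivalence class of Cantor minimal systems contains a subshift $(X,S)$ such that every proper factor map defined on $X$ factors through $\pi$, and every continuous map commuting with $S$ is a power of $S$. If $Z$ is infinite, this subshift can be chosen to be a Toeplitz flow.
\end{theorem}

\begin{theorem}\label{th:groups}
The following four classes of ordered groups with order unit coincide, up to isomorphism:
\begin{enumerate}[(i)]
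\item the $K^0$-groups of Cantor minimal systems with three-fold topological minimal self-joinings;
\item the $K^0$-groups of doubly minimal Cantor systems;
\item the $K^0$-groups of prime Cantor minimal systems;
\item the noncyclic simple dimension groups $(G,G^+,u)$ such that $u\notin qG$ for all $q\geq2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:oe}
Every Cantor minimal system is orbit equivalent to uncountably many subshifts with three-fold topological minimal self-joinings, no two of which are strong orbit equivalent. In particular, every metrizable Choquet simplex is affinely homeomorphic to the set of invariant measures of such a subshift.
\end{theorem}

\begin{theorem}\label{th:models}
For a Cantor minimal system $(X,T)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $h(T)=0$.
\item $(X,T)$ is Borel$^*$ isomorphic to a minimal subshift with three-fold topological minimal self-joinings.
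\item $(X,T)$ is Borel$^*$ isomorphic to a prime Cantor minimal system.
\end{enumerate}
\end{theorem}

\proc{Remark.}
The entropy hypothesis in Theorem \ref{th:main} is necessary. Indeed, (ii) gives $h(T)=h(S)$, and (iii) implies $h(S)=0$ by Lemma \ref{lem:factors} and Theorem \ref{th:entropy}(c).

\section{Basic concepts and background results.}\label{sec:def}

\subsection{Dynamical systems}

A \emph{Cantor minimal system} $(X,T)$ is a homeomorphism $T$ of a Cantor set $X$ all of whose orbits are dense. Orbits are two-sided. We denote the set of invariant probability measures by $M(X,T)$ and the topological entropy by $h(T)$. A factor map is \emph{proper} if it is not injective, and a system is \emph{prime} if its only proper factor is the one-point system. A Cantor system is conjugate to a subshift exactly when it is expansive. The \emph{Toeplitz flows} are, up to conjugacy, the expansive minimal almost one-to-one extensions of infinite odometers \cite{MP}.

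Two Cantor minimal systems are \emph{orbit equivalent} if some homeomorphism carries the orbits of one onto the orbits of the other. The equivalence is \emph{strong} if each of the two integer valued cocycles which it defines is continuous outside at most one point.

\begin{definition}
A \emph{Borel$^*$ isomorphism} between two systems is a Borel conjugacy between invariant Borel sets which have measure one for all invariant measures, such that the induced bijection between the sets of invariant measures is a weak$^*$ homeomorphism (cf.\ \cite{D2}).
\end{definition}

Borel$^*$ isomorphisms can be composed, and they preserve topological entropy by the variational principle.

Let $D(X,T)$ be the set of $q\geq1$ such that $(X,T)$ factors onto the rotation by $1$ on $\Z/q\Z$. By minimality such a factor map is unique up to an additive constant. Put $Z=\varprojlim_{q\in D(X,T)}\Z/q\Z$. We get a factor map $\pi\colon X\to Z$ with $\pi(Tx)=\pi(x)+1$, which we call the \emph{rational factor}.

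\begin{definition}
$(X,T)$ has \emph{$r$-fold minimal self-joinings over its rational factor} if, whenever $x_1,\dots,x_r$ lie on different orbits, the orbit closure of $(x_1,\dots,x_r)$ under $T\times\dots\times T$ is
\[
\{(y_1,\dots,y_r)\mid \pi(y_1)-\pi(x_1)=\dots=\pi(y_r)-\pi(x_r)\}.
\]
It has \emph{$r$-fold topological minimal self-joinings} if this orbit closure is always $X^r$. For $r=2$ the latter property is called \emph{double minimality}.
\end{definition}

The orbit closure is always contained in the displayed set. So for $r\geq2$ the second property is the first one together with $Z=\{0\}$. Since there are uncountably many orbits and $\pi$ is onto, each property of order three implies the corresponding property of order two.

\subsection{Dimension groups}

We refer to \cite{E} for dimension groups. The group $K^0(X,T)$ is the quotient of $C(X,\Z)$ by the functions $f-f\circ T$. It is ordered by the classes of the nonnegative functions, and its order unit is the class of $1$. An element of a simple dimension group $G$ is \emph{infinitesimal} if all states vanish on it. Such elements form a subgroup $\mathrm{Inf}(G)$.

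\begin{theorem}[\cite{HPS}, \cite{GPS}; for (d) cf.\ also \cite{O}]\label{th:gps}\
\begin{enumerate}[(a)]
\item The groups $K^0(X,T)$ are exactly the noncyclic simple dimension groups with order unit.
\item Two Cantor minimal systems are strong orbit equivalent if and only if their $K^0$-groups are isomorphic as ordered groups with order unit.
\item They are orbit equivalent if and only if the same holds for the quotients by the infinitesimal subgroups. In that case their sets of invariant measures are affinely homeomorphic.
\item $q\in D(X,T)$ if and only if the order unit lies in $qK^0(X,T)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:entropy}\
\begin{enumerate}[(a)]
\item Every strong orbit equivalence class contains a subshift of entropy zero \cite{S}, \cite{CD}.
\item If $D(X,T)$ is infinite, the class of $(X,T)$ contains a Toeplitz flow of entropy zero \cite[Theorem 2.2]{H}.
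\item A subshift of entropy $h>0$ has factors of every entropy in $(0,h)$ \cite{L}.
\end{enumerate}
\end{theorem}

\subsection{Bratteli--Vershik models, addresses and blocks}

Consider an ordered Bratteli diagram with vertex sets $V_0,V_1,\dots$, where $V_0$ is a single point. The \emph{height} $h(v)$ of a vertex is the number of paths to it from $V_0$. The height of a word over $V_n$ is the sum of the heights of its letters. The \emph{word of} $w\in V_{n+1}$ lists the sources of the edges ending at $w$ in increasing order, and it has height $h(w)$. The \emph{offset} of such an edge is the height of the part of the word which precedes it. An edge is \emph{extreme} if it is minimal or maximal.

Suppose that the diagram is simple, has infinitely many infinite paths, and is properly ordered, i.e.\ has a unique minimal and a unique maximal infinite path. Its Vershik map $T$ is then a minimal homeomorphism of the path space $X$. The orbits are the tail equivalence classes, except that the classes of the two extreme paths together form one orbit. The invariant measures are those for which the measure of a cylinder depends only on its terminal vertex. Hence they do not depend on the order.

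The first $n$ edges of a path $x$ are determined by its \emph{level $n$ address} $(v,i)$. Here $v\in V_n$ is the vertex through which $x$ passes, and the \emph{floor} $i\in\{0,\dots,h(v)-1\}$ is the rank of the initial segment of $x$ among the paths to $v$. Let $B_n$ be the set of paths whose floor at level $n$ is $0$. These sets decrease to the minimal path.

We recall how such models arise \cite{HPS}. A \emph{Kakutani--Rokhlin partition} is a clopen partition $\{T^iB_v\mid v\in V,\ 0\leq i<h(v)\}$, where $h(v)$ is the return time of $B_v$ to the base $\bigcup_vB_v$. Take a refining sequence of such partitions which generates the topology and whose bases decrease to a point. Then $(X,T)$ is the Vershik system of the diagram whose words record how each tower passes through the towers of the previous level.

Put $g_n=\gcd\{h(v)\mid v\in V_n\}$, and let $\pi_n(x)$ be the floor of $x$ at level $n$, reduced modulo $g_n$.

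\begin{lemma}\label{lem:gcd}
The maps $\pi_n$ define the rational factor $\pi\colon X\to\varprojlim\Z/g_n\Z$.
\end{lemma}

\proc{Proof.}
All offsets at level $n+1$ and all heights at levels $n$ and $n+1$ are multiples of $g_n$. So the $\pi_n$ are compatible, and $\pi_n(Tx)=\pi_n(x)+1$. Conversely, a factor map onto $\Z/q\Z$ is constant on $B_n$ for large $n$. Then $q$ divides all return times to $B_n$, so $q$ divides $g_n$. \ep

A \emph{block} of level $n$ is a pair $(v,p)\in V_n\times\Z$, which we think of as occupying the interval $[p,p+h(v))$ of integers. The word of $v$ tiles this interval by blocks of level $n-1$, and by iteration we get a tiling by blocks of each level $k\leq n$. If $m$ lies in the block $(a,p')$ of the level $k$ tiling, we say that $(v,p)$ has level $k$ address $(a,m-p')$ at $m$. Note that $p'\equiv p\pmod{g_k}$.

A point $x\in X$ defines a tiling of $\Z$ by blocks of level $n$, which start at the times $p$ with $T^px\in B_n$. The addresses which these blocks have at $m$ are those of $T^mx$. We shall use the following observation three times.

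\begin{quote}
$(*)$ Suppose that three tilings by intervals have all their tiles of length at least $L$. Then any interval of $L'\leq L$ integers has a subinterval of at least $L'/4$ integers which lies in a single tile of each.
\end{quote}

Indeed, each tiling starts at most one tile in the given interval.

\section{Proofs of the main results}

We keep the diagram of the given system and change its order. This is the usual way of moving inside a strong orbit equivalence class (cf.\ \cite{BH}, \cite{O}, \cite{S}, \cite{DFM}). The idea that entropy zero allows one to obtain double minimality by altering a small proportion of each tower is due to Weiss \cite{W}. Here the alterations are chosen at random, and they must preserve both the incidence matrices and most offsets. The passage from blocks to points is made in Lemma \ref{lem:three}.

\begin{lemma}\label{lem:match}
Let $(X,T)$ and $(X',T')$ be the Vershik systems of two simple properly ordered diagrams. Suppose that the diagrams have some vertices in common, with equal heights. Suppose also that they have some edges in common, called \emph{retained}, which have the same source, range and offset in both diagrams and are extreme in neither. Assume that, for every invariant measure of either system, the paths whose $n$-th edge is not retained have measure at most $\varepsilon_n$, where $\sum\varepsilon_n<\infty$.

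Then the two systems are Borel$^*$ isomorphic. If the diagrams differ only in their orders, the isomorphism preserves every invariant measure.
\end{lemma}

\proc{Proof.}
Let $Y_n\subseteq X$ and $Y_n'\subseteq X'$ consist of the paths all of whose edges after the $n$-th are retained. Such a path is determined by those edges and by its floor at level $n$. Keeping these data gives a bijection $\Phi_n\colon Y_n\to Y_n'$. Since retained edges have equal offsets, $\Phi_{n+1}$ extends $\Phi_n$. So we get a Borel bijection $\Phi$ from $Y=\bigcup Y_n$ onto $Y'=\bigcup Y'_n$.

The sets $Y$ and $Y'$ are unions of tail classes which contain no extreme path, so they are invariant. They have full measure by the Borel--Cantelli lemma. If $x\in Y_n$, its $(n+1)$-th edge is not maximal. Hence $T$ raises the floor at level $n+1$ by one and fixes the later edges. The same is true of $T'$ at $\Phi x$, so $\Phi T=T'\Phi$.

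Let $C'\subseteq X'$ be a cylinder of level at most $n$. Let $C_n$ be the clopen set of points of $X$ whose level $n$ address is also the level $n$ address of a point of $C'$. Then $C_n\cap Y_n=\Phi^{-1}(C')\cap Y_n$, and so
\[
|\Phi_*\mu(C')-\mu(C_n)|\leq\sum_{j>n}\varepsilon_j\qquad(\mu\in M(X,T)).
\]
Thus the bijection $\mu\mapsto\Phi_*\mu$ is continuous, hence a homeomorphism.

If only the orders differ, $\Phi_n$ is the restriction of a map which permutes the initial segments ending at each vertex of $V_n$. Such a map preserves all invariant measures. \ep

\begin{lemma}\label{lem:towers}
Let $(X,T)$ be a Cantor minimal system of entropy zero. Let $U$ be a clopen neighbourhood of $x_0\in X$, and let $\mathcal R$ be a finite clopen partition. For all large $H$ there is a Kakutani--Rokhlin partition refining $\mathcal R$, whose base $B$ satisfies $x_0\in B\subseteq U$, and whose heights lie in $[H,3H]$. The number of towers is at least $7$, and it is $e^{o(H)}$ as $H\to\infty$.
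\end{lemma}

\proc{Proof.}
Let $H$ exceed all return times to $U$. Choose a clopen set $W$ with $x_0\in W\subseteq U$ whose return times are at least $H$. Take towers over $W$ such that each floor is contained in $U$ or disjoint from it. Mark the bottom floor of each tower. As long as the last marked floor $i$ in a tower of height $h$ satisfies $h-i>3H$, mark a floor contained in $U$ whose index lies in $[i+H,i+2H]$. The union $B$ of the marked floors has return times in $[H,3H]$.

Partition $B$ according to the return time and the $\mathcal R$-name up to the return. Then split one atom into seven nonempty clopen sets. We obtain at most $3H\,N(3H)+6$ towers, where $N(m)$ is the number of $\mathcal R$-names of length $m$. Since $h(T)=0$, we have $N(m)=e^{o(m)}$. \ep

In the next proposition we construct two sequences of integers $H_n$ and $t_n$. The following terms refer to them.

\begin{definition}
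Two blocks $(v,p)$ and $(v',p')$ of the same level are \emph{$t$-close} if $v=v'$ and $|p-p'|\leq t$. Let $1\leq k<n$. Three blocks $(v_j,p_j)$ of level $n$, $j=1,2,3$, are
\begin{enumerate}[(i)]
\item \emph{$k$-separated} if they have at least $H_n/5$ points in common and no two of them are $t_k$-close;
\item \emph{$k$-complete} if, for any level $k$ addresses $(a_j,i_j)$ with
\[
i_1+p_1\equiv i_2+p_2\equiv i_3+p_3\pmod{g_k},
\]
there is a common point at which the $j$-th block has address $(a_j,i_j)$ for $j=1,2,3$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:order}
Let $(X,T)$ be a Cantor minimal system of entropy zero. There exist a simple properly ordered diagram representing $(X,T)$, positive integers $H_n,t_n$ ($n\geq1$), and a second order on the same diagram, such that:
\begin{enumerate}[(a)]
\item $|V_n|\geq7$, all heights at level $n$ lie in $[H_n,3H_n]$, and $t_k\leq H_n/10$ for $k<n$.
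\item The two orders have the same minimal edges and the same maximal edges. For $n\geq1$ and $w\in V_{n+1}$, the edges ending at $w$ which are extreme or have different offsets in the two orders account for at most $2^{-n}h(w)$ floors.
\item With respect to the second order, every $k$-separated triple of blocks is $k$-complete.
\end{enumerate}
\end{proposition}

\proc{Proof.}
Fix $x_0\in X$. Choose level $1$ by Lemma \ref{lem:towers}, and let the two orders agree there. Suppose that the first $n$ levels and $t_1,\dots,t_{n-1}$ have been constructed. Write $V=V_n$, $H=H_n$, $g=g_n$ and $\bar h=\max_{v\in V}h(v)$.

\medbreak
\emph{Step 1: constants.}
Choose $K$ such that every multiple of $g$ which is at least $K$ is the height of a word over $V$. Then every large multiple of $g$ is the height of a word containing all letters. Choose three such words $A_1,A_2,A_3$ for which the numbers $h(A_j)/g$ are distinct primes. Put
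\[
P=h(A_1)h(A_2)h(A_3),\qquad \lambda=P+K+2\bar h,\qquad \ell=12\lambda,\qquad t_n=\ell.
\]
By minimality there is $R$ such that every $T$-orbit segment of length $R$ meets the base of every level $n$ tower. Put
\[
\delta=2^{-n}/20,\qquad \rho=\delta/(12R).
\]
Let $\eta$ be $\rho$ divided by the number of words over $V$ of height at most $\ell$.

Choose a clopen neighbourhood $U\subseteq B_n$ of $x_0$ of diameter less than $1/n$. Choose a clopen partition $\mathcal R$ of mesh less than $1/n$ which refines the level $n$ partition. Apply Lemma \ref{lem:towers} with a large integer $H'$, which will be $H_{n+1}$. We get a set $V'$ of towers with $|V'|=e^{o(H')}$, and each $w\in V'$ has a word $\theta(w)$ over $V$. None of the constants above depends on $H'$. For large $H'$, property (a) holds and each $\theta(w)$ contains all letters.

\medbreak
\emph{Step 2: random rewriting.}
Lay out $\theta(w)$ on $[0,h(w))$. A \emph{cell} of $w$ is an interval $[c\ell,(c+1)\ell)$, $c\in\Z$, contained in $[\delta H',h(w)-\bar h)$. Cells of different vertices are regarded as different. The \emph{core} of a cell is obtained by removing $\lambda$ integers at each end. Its \emph{window} is the union of the blocks of $\theta(w)$ which it contains. The endpoints of the window are multiples of $g$, and they differ from those of the cell by less than $\bar h$.

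Independently for all cells, we do the following. With probability $\rho$ we replace the word in the window by a word chosen uniformly among all words of the same height. Otherwise we leave it alone. So each word of the right height is written with probability at least $\eta$.

Suppose that we write arbitrary letters from the left end of a window, and stop as soon as the core is covered. The remaining length is a multiple of $g$ and exceeds $\lambda-2\bar h\geq K$. So the word can be completed to fill the window exactly. We may therefore prescribe freely the letters which cover a core.

\medbreak
\emph{Step 3: a favourable choice in three cells.}
Fix $k\leq n$ and a $k$-separated triple $(w_j,p_j)$ of blocks of level $n+1$. Let $J$ be an interval of $\lambda$ integers such that, for each $j$, the interval $J-p_j$ lies in the core of a cell $C_j$ of $w_j$. We claim that these cells, which need not be distinct, can be filled so that the following holds.
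\begin{enumerate}
\item[(A)] If $k=n$, the triple is $n$-complete.
\item[(B)] If $k<n$, there is a $k$-separated triple of level $n$ blocks, one from the tiling of each $(w_j,p_j)$.
\end{enumerate}

Suppose first that $k=n$. Then the cells are distinct, since $C_i=C_j$ would give $w_i=w_j$ and $|p_i-p_j|<\ell=t_n$. Cover the core of $C_j$ by the periodic word $A_jA_j\cdots$. Let $(a_j,i_j)$ be addresses satisfying the congruences in the definition of completeness. The $j$-th block has address $(a_j,i_j)$ at all points of $J$ in a certain residue class modulo $h(A_j)$, and this class is congruent to $p_j+i_j$ modulo $g$. Any two of the moduli $h(A_j)$ have greatest common divisor $g$. By the Chinese remainder theorem the three classes have a common element, and there is one in $J$ because $\lambda\geq P$. This proves (A).

Suppose now that $k<n$. We cover the cores of the distinct cells one after another, one letter at a time. For $i\neq j$, say that an occurrence of a letter starting at position $b$ in $C_i$ \emph{conflicts} with an occurrence starting at position $b'$ in $C_j$ if
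\[
|(p_i+b)-(p_j+b')|\leq t_k .
\]
No occurrence conflicts with itself, for that would make $(w_i,p_i)$ and $(w_j,p_j)$ $t_k$-close. Starting positions in one cell are at least $H>2t_k$ apart. So each of the six ordered pairs $(i,j)$ produces at most one conflict for a given occurrence.

When we are about to write a letter, its starting position is already known. Since $|V|\geq7$, we can choose it to be different from all previously written letters with which it conflicts. In the end, conflicting occurrences carry different letters. Since $\lambda\geq H$, observation $(*)$ gives at least $H/4$ points of $J$ lying in a single level $n$ block of each of the three tilings. No two of these three blocks are $t_k$-close. This proves (B).

\medbreak
\emph{Step 4: the union bound.}
Keep $k$ and the triple as in Step 3. The common interval of the three blocks has at least $H'/5$ points. Remove $\lceil\delta H'\rceil+\ell$ points on the left and $\bar h+\ell$ points on the right. For large $H'$ at least $H'/10$ points remain, and each of them lies in a translated cell of each of the three blocks.

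Take $N=\lfloor H'/(10\ell)\rfloor$ consecutive intervals of length $\ell$ in the remaining part. By $(*)$, each contains $3\lambda$ consecutive points lying in a single translated cell of each block. The middle $\lambda$ of these points form an interval $J$ as in Step 3.

A given cell is used by at most six of these $N$ intervals $J$, namely at most two for each $j$. So each $J$ shares a cell with at most fifteen others, and we can select at least $N/16$ of them which use pairwise disjoint sets of cells. For each selected $J$, the filling described in Step 3 occurs with probability at least $\eta^3$, and these events are independent. Hence the relevant conclusion, (A) or (B), fails with probability at most $(1-\eta^3)^{N/16}$.

Up to translation there are at most $n|V'|^3(6H')^2=e^{o(H')}$ choices of $k$ and of the triple. So, with probability tending to one as $H'\to\infty$, (A) and (B) hold for all of them.

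Each $w$ has at most $3H'/\ell$ cells. By Chernoff's inequality, the probability that the rewritten windows of $w$ have total length more than $6\rho H'$ is at most $e^{-\rho H'/\ell}$. Since $|V'|=e^{o(H')}$, for large $H'$ we can fix an outcome in which this happens for no $w$, and in which (A) and (B) always hold.

\medbreak
\emph{Step 5: restoring the incidence matrix.}
Let $F_w$ be the union of the blocks of $\theta(w)$, other than the first, which lie in $[0,\delta H')$. It is disjoint from all windows. For large $H'$, every letter occurs in $F_w$ at least $\delta H'/(2R)=6\rho H'$ times, by the choice of $R$.

Take the multiset of letters in $F_w$, add the letters erased from the windows of $w$, and remove the letters written there. The removal is possible because at most $6\rho H'$ letters were written. The rewriting preserved heights, so the new multiset has total height $|F_w|$. Write it on $F_w$ in any order.

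The resulting word $\sigma(w)$ is a permutation of $\theta(w)$. Order the edges ending at $w$ according to $\sigma(w)$, in such a way that the edges outside $F_w$ and outside the rewritten windows keep their offsets. In particular, the first and the last edge keep their places. The edges counted in (b) account for at most
\[
\delta H'+\bar h+6\rho H'\leq3\delta H'\leq2^{-n}h(w)
\]
floors when $H'$ is large. So (b) holds.

Step 5 does not affect the fillings used for (A) and (B). Property (c) at level $n+1$ is (A) when $k=n$. When $k<n$ it follows from (B) and from (c) at level $n$, because the starting points of the level $n$ blocks are congruent to the $p_j$ modulo $g_k$.

This completes the induction. The partitions generate the topology and their bases decrease to $\{x_0\}$, so the first order represents $(X,T)$. \ep

By (b), the second order is also proper, with the same sets $B_n$ and the same minimal path $x_0$. Let $S$ be its Vershik map. In the next lemma, addresses, blocks and the maps $\pi_k$ refer to $S$.

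\begin{lemma}\label{lem:three}
Let $k\geq1$. Let $x_1,x_2,x_3\in X$ satisfy $x_i\neq S^sx_j$ whenever $i\neq j$ and $|s|\leq t_k$. Let $y_1,y_2,y_3\in X$ be such that $\pi_k(y_j)-\pi_k(x_j)$ does not depend on $j$. Then there is $m\in\Z$ such that $S^mx_j$ and $y_j$ have the same level $k$ address for $j=1,2,3$.
\end{lemma}

\proc{Proof.}
A block of $x_j$ of level $n>k$ starts at a time $p_j\equiv-\pi_k(x_j)\pmod{g_k}$. So, by Proposition \ref{prop:order}(c), it suffices to find a $k$-separated triple of blocks, one from each $x_j$. Suppose that there is none, and put $t=t_k$.

Fix $n>k$. Call a level $n$ block of $x_i$ \emph{matched} if it is $t$-close to a block of $x_j$ for some $j\neq i$. Any interval of at least $4H_n/5$ integers meets a matched block. Indeed, by $(*)$ it contains at least $H_n/5$ points common to three blocks, one from each $x_j$, and two of these blocks must be $t$-close.

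We claim that some matched block occupies an interval $[a_n,b_n)$ with
\[
a_n\leq2t\qquad\text{and}\qquad b_n>0 .
\]
This is clear if $0$ lies in a matched block. Otherwise, let $[a,b)$ be the maximal interval containing $0$ which meets no matched block. Then $b-a<4H_n/5$. One matched block ends just before $a$, and another begins at $b$. Each of them belongs to a $t$-close pair.

Two pairs of indices from $\{1,2,3\}$ have an index $l$ in common. So $x_l$ has a block starting within distance $t$ of $a$, and a block starting within distance $t$ of $b$. These starting points differ by less than $4H_n/5+2t\leq H_n$, so they are equal. Hence $b\leq b-a\leq2t$, and the matched block beginning at $b$ proves the claim.

Pass to an infinite set of levels $n$ for which the two indices $i\neq j$ and the displacement $s$, $|s|\leq t$, of this matched block are the same. For these $n$, the points $x_i$ and $x'=S^sx_j$ have the same level $n$ block on $[a_n,b_n)$.

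If $a_n$ or $b_n$ takes some value $c$ infinitely often, then $S^cx_i$ and $S^cx'$ both lie in $\bigcap_nB_n=\{x_0\}$. Otherwise $a_n\to-\infty$, so $0\in[a_n,b_n)$ for large $n$, and $x_i$ and $x'$ have the same address at infinitely many levels. In both cases $x_i=x'=S^sx_j$, which is a contradiction. \ep

\begin{lemma}\label{lem:factors}
Let $(X,S)$ be a Cantor minimal system with two-fold minimal self-joinings over its rational factor. Then every proper factor map defined on $X$ factors through $\pi$. If $S$ is expansive, every continuous map commuting with $S$ is a power of $S$.
\end{lemma}

\proc{Proof.}
For $z\in Z$ put $R_z=\{(y,y')\mid\pi(y)-\pi(y')=z\}$. Let $\phi$ be a factor map with $\phi(x)=\phi(x')$, where $x\neq x'$.

If $x$ and $x'$ lie on the same orbit, the factor is a periodic orbit, and so $\phi$ factors through $\pi$. Otherwise $\phi(y)=\phi(y')$ for all $(y,y')\in R_z$, where $z=\pi(x)-\pi(x')$. Two points in the same fibre of $\pi$ are $R_z$-related to a common point. So $\phi$ is constant on the fibres of $\pi$.

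Let $\psi$ commute with $S$. If $\psi(x)=S^jx$ for some $x$ and $j$, then $\psi=S^j$ by minimality. Otherwise the graph of $\psi$ contains some $R_z$, which forces $\pi$ to be injective. This is impossible when $S$ is expansive, since an infinite odometer is not expansive. \ep

\begin{lemma}\label{lem:spacer}
Every Cantor minimal system is Borel$^*$ isomorphic to a Cantor minimal system whose rational factor is trivial.
\end{lemma}

\proc{Proof.}
Start from a Bratteli--Vershik model, which we telescope as we proceed. We build a second diagram with vertex sets $V_n'=V_n\cup\{*_n\}$. The old vertices keep their heights, and the heights in each $V_n'$ will have greatest common divisor one. Let $h(*_1)=1$.

Suppose that level $n$ has been constructed. Fix $a_n\in V_n$, and call a word over $V'_n$ \emph{full} if it contains all letters and begins and ends with $a_n$. There is $K_n$ such that every integer which is at least $K_n$ is the height of a full word. Let $\bar h_n$ be the largest height in $V_n$. Telescope so that all heights in $V_{n+1}$ are at least $2^{n+2}(K_n+\bar h_n)$.

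In the word of each $w\in V_{n+1}$, take the shortest prefix and the shortest suffix of height at least $K_n$, and replace them by full words of the same heights. The edges between them are the retained edges. To get the word of $*_{n+1}$, copy the new word of some $w_0\in V_{n+1}$ and replace its full prefix by a full word whose height is larger by one. Then $h(*_{n+1})=h(w_0)+1$.

The new diagram is simple and properly ordered. Its rational factor is trivial by Lemma \ref{lem:gcd}. In both diagrams, the prefixes and suffixes make up at most a proportion $2^{-n}$ of each tower of level $n+1$. The letter $*_{n+1}$ occurs only in prefixes and suffixes at level $n+2$. So the paths whose $(n+1)$-th edge is not retained have measure at most $2^{-n}+2^{-n-1}$, and Lemma \ref{lem:match} applies. \ep

\proc{Proof of Theorem \ref{th:main}.}
Let $S$ be as above. The two Vershik maps have the same tail classes and the same extreme paths, so they have the same orbits. If the $n$-th edge of $x$ is not maximal, both orbit cocycles are constant on the level $n$ cylinder of $x$. This proves (i).

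For (ii), declare an edge to be retained if it is not extreme and has the same offset in both orders. Lemma \ref{lem:match} applies by Proposition \ref{prop:order}(b).

If $x_1,x_2,x_3$ lie on different orbits, Lemma \ref{lem:three} applies for every $k$. Together with Lemma \ref{lem:gcd}, this gives three-fold minimal self-joinings over the rational factor.

To prove expansiveness, let $x\neq x'$. The distance between $x$ and $S^sx$ is bounded below uniformly in $x$ and in $0<|s|\leq t_1$. So we may assume that $x'\neq S^sx$ for $|s|\leq t_1$. Add a third point on another orbit, and apply Lemma \ref{lem:three} with $k=1$. Every level $1$ tower has floors in all residue classes modulo $g_1$, so we may take $y_1$ and $y_2$ in different towers. Thus some $S^mx$ and $S^mx'$ lie in different level $1$ towers, and $S$ is expansive.

Suppose that $Z$ is trivial. Let $C,C'$ be level $k$ cylinders and let $|s|>t_k$. Apply Lemma \ref{lem:three} to $x$, $S^sx$ and a point on another orbit. We get $C\cap S^{-s}C'\neq\varnothing$, so $S$ is topologically mixing.

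Finally, suppose that $(X,T)$ is an almost one-to-one extension of an infinite odometer $\varprojlim\Z/q_j\Z$. Translating the factor map, we may assume that the fibre over $0$ is a single point, which we take as $x_0$. The preimages of the kernels of the projections onto $\Z/q_j\Z$ decrease to $\{x_0\}$ and have constant return times $q_j$. We may use them as bases in Lemma \ref{lem:towers}, with $H=q_j$. Proposition \ref{prop:order} only requires arbitrarily large values of $H'$, so it goes through with all heights at level $n$ equal to $H_n$. Then $g_n=H_n$, and the fibre over $0$ of the rational factor of $S$ is $\bigcap_nB_n=\{x_0\}$. So $(X,S)$ is a Toeplitz flow. \ep

\proc{Proof of Theorem \ref{th:factors}.}
Choose a system of entropy zero in the class by Theorem \ref{th:entropy}(a). If $Z$ is infinite, choose a Toeplitz flow of entropy zero by Theorem \ref{th:entropy}(b). Now apply Theorem \ref{th:main} and Lemma \ref{lem:factors}. \ep

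\proc{Proof of Theorem \ref{th:groups}.}
Class (i) is contained in class (ii). A doubly minimal system has trivial rational factor, so it is prime by Lemma \ref{lem:factors}. A prime Cantor minimal system has no factor $\Z/q\Z$ with $q\geq2$, so its group belongs to (iv) by Theorem \ref{th:gps}(a) and (d).

Conversely, a group in (iv) is the $K^0$-group of a Cantor minimal system of entropy zero, by Theorems \ref{th:gps} and \ref{th:entropy}(a). Apply Theorem \ref{th:main} to this system. The resulting system has the same $K^0$-group, and its rational factor is trivial by Theorem \ref{th:gps}(d). So the group belongs to (i). \ep

\proc{Proof of Theorem \ref{th:oe}.}
Let $(G,G^+,u)$ be the quotient of $K^0(X,T)$ by its infinitesimal subgroup. For a noncyclic subgroup $N\subseteq\mathbb Q$, put
\[
G_N=G\oplus\Z\oplus N,\qquad u_N=(u,1,0).
\]
Declare a nonzero element of $G_N$ to be positive if its first coordinate lies in $G^+\setminus\{0\}$. This is a simple dimension group with $\mathrm{Inf}(G_N)=\Z\oplus N$ (cf.\ \cite{E}). The second coordinate shows that $u_N$ is not divisible by any $q\geq2$.

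By the proof of Theorem \ref{th:groups}, $(G_N,u_N)$ is the $K^0$-group of a subshift with three-fold topological minimal self-joinings. This subshift is orbit equivalent to $(X,T)$ by Theorem \ref{th:gps}(c).

The group $N$ is the common kernel of all homomorphisms $\mathrm{Inf}(G_N)\to\Z$, and there are uncountably many isomorphism types of such $N$. By Theorem \ref{th:gps}(b) we get uncountably many strong orbit equivalence classes. The last assertion follows because every metrizable Choquet simplex is the set of invariant measures of some Cantor minimal system \cite{D1}. \ep

\proc{Proof of Theorem \ref{th:models}.}
Assume (i). The system given by Lemma \ref{lem:spacer} has entropy zero and trivial rational factor. Applying Theorem \ref{th:main} to it, we get (ii). By Lemma \ref{lem:factors}, (ii) implies (iii).

A prime Cantor minimal system is conjugate to the subshift defined by any nontrivial clopen partition. By Theorem \ref{th:entropy}(c) this subshift has entropy zero. Since Borel$^*$ isomorphisms preserve entropy, (iii) implies (i). \ep

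\section{Examples}

\begin{example}
Let $(X,T)$ be the Sturmian subshift of irrational angle $\alpha$. Its $K^0$-group is $\Z+\alpha\Z\subseteq\mathbb R$, with the indivisible order unit $1$. The system $(X,S)$ of Theorem \ref{th:main} has the same $K^0$-group and the same unique invariant measure, for which it is isomorphic to the rotation by $\alpha$. Nevertheless, any three points on different $S$-orbits have a dense orbit in $X^3$.
\end{example}

\begin{example}
Let $G=\Z[1/2]\oplus\Z$, ordered strictly by the first coordinate. As observed in \cite{H}, the divisibility of an order unit of such a group depends on which unit is chosen. For $u=(1,0)$ the rational factor is the dyadic odometer. The corresponding strong orbit equivalence class contains no prime system, but it contains a Toeplitz flow all of whose proper factors are factors of this odometer. For $u=(1,1)$ the class contains no Toeplitz flow, but it contains a subshift with three-fold topological minimal self-joinings. All these systems are orbit equivalent to the dyadic odometer.
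\end{example}

\begin{example}
Let $A\subseteq(0,1)$ be a nonempty compact set of irrational numbers. The union of the Sturmian subshifts with angles in $A$ is a subshift of entropy zero without periodic points. By \cite{D2}, every zero-dimensional system without periodic points is Borel$^*$ isomorphic to a Cantor minimal system. So Theorem \ref{th:models} gives a minimal subshift with three-fold topological minimal self-joinings whose ergodic measures are indexed by $A$. For the measure with index $\alpha$, it is isomorphic to the rotation by $\alpha$.
\end{example}

\proc{Remark.}
The number three enters in an essential way only in the proof of Lemma \ref{lem:three}, where two pairs of indices must have an index in common. Among four points, one pair may agree in the past and the other pair in the future. This is the obstruction behind King's theorem \cite{K}.

\end{document}
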